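\documentclass[11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\md}{\partial^{\bullet}}
\newcommand{\surf}{\nabla_{\Gamma}}
\newcommand{\sym}{\nabla^{\mathrm{s}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tub}{\mathrm{Tub}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\esssup}{\mathop{\mathrm{ess\,sup}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

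\title{The diffuse domain approach on a free boundary:\\ global solutions and sharp interface limit for\\ two-phase flow with a soluble surfactant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Model A of Garcke, Lam and Stinner for two-phase flow with a soluble surfactant. It contains a diffuse domain approximation of a nonlinear bulk-surface system whose weights, the Ginzburg--Landau density among them, are generated by a Navier--Stokes/Cahn--Hilliard system on which the surfactant acts through the surface tension. We take the double-obstacle potential and confine the chemical potentials of the surfactant to an interval on which the surface tension is positive. In two and three dimensions, and for different densities and viscosities, we construct global weak solutions. We then prove that every weak solution with well-prepared data converges to the solution of the free boundary problem, at the rate $\sqrt{\eps}$ in the interface width, for as long as that solution is smooth. The convergence is strong for the velocity and for the bulk and surface concentrations. The amount of surfactant affected by the confinement is $O(\eps)$.
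\end{abstract}

\noindent\textbf{Key words.} diffuse domain method, soluble surfactant, bulk-surface equations, Navier--Stokes/Cahn--Hilliard system, sharp interface limit, relative energy.

\smallskip
\noindent\textbf{AMS subject classifications.} 35R35, 35Q35, 35B25, 35K65, 76D45, 76T06

\section{Introduction}

The diffuse domain approach \cite{RV,LLRV} turns an equation on a complicated domain, or on its boundary, into a weighted equation on a fixed domain. The weights are functions of a phase field $\varphi$ with transition width $\eps$. Abels, Lam and Stinner \cite{ALS} justified this procedure for a linear elliptic bulk-surface system on a given surface, with $\varphi$ a prescribed function of the signed distance. Their system is the stationary prototype of the equations for a soluble surfactant \cite{TSLV,GLS}. In that application the surface is unknown, $\varphi$ solves an evolution equation, and the surface concentration drives the motion. This paper justifies the approach in that setting.

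The model problem is the following. Two fluids occupy $\Omega_1(t)$ and $\Omega_2(t)$ in a container $\Omega\subset\R^n$. Their interface $\Gamma(t)$ has unit normal $\nu$ pointing into $\Omega_2(t)$, normal velocity $V_\Gamma$ and mean curvature $\kappa=-\surf\cdot\nu$. Throughout, the index $i\in\{1,2\}$ labels the fluids, and $j\in\{0,1,2\}$ labels the interface ($j=0$) and the fluids. The surfactant has chemical potentials $q_j$, concentrations $c_j=-\omega_j'(q_j)$ and mobilities $M_j=M_j(q_j)$. The $\omega_j$ are the concave Legendre transforms of the free energy densities, and $\sigma=\omega_0(q_0)$ is the surface tension. With the symmetric gradient $\sym$, the stresses $S_i=2\eta_i\sym v-\mathsf p\,\Id$ and the material derivative $\md$, the sharp interface problem reads
\begin{equation*}
(\mathrm{SI})\qquad
\begin{alignedat}{2}
&\rho_i\md v=\nabla\cdot S_i,\qquad \nabla\cdot v=0,\qquad \md c_i=\nabla\cdot(M_i\nabla q_i) &&\quad\text{in }\Omega_i(t),\\
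&[v]=0,\qquad V_\Gamma=v\cdot\nu,\qquad (S_1-S_2)\nu=\sigma\kappa\nu+\surf\sigma &&\quad\text{on }\Gamma(t),\\
&\md c_0+c_0\surf\cdot v-\surf\cdot(M_0\surf q_0)=-\textstyle\sum_iK_i(q_0-q_i) &&\quad\text{on }\Gamma(t),\\
&(-1)^{i+1}M_i\nabla q_i\cdot\nu=K_i(q_0-q_i) &&\quad\text{on }\Gamma(t),
\end{alignedat}
\end{equation*}
with no-slip and no-flux conditions on $\pd\Omega$.

For $\varphi\in[-1,1]$ let $W=\frac12(1-\varphi^2)$ be the double-obstacle potential, and let $k_0=2/\pi$. The two phases and the interface are represented by the weights
\[
\xi_1=\frac{1-\varphi}{2},\qquad \xi_2=\frac{1+\varphi}{2},\qquad \xi_0=\delta=k_0\Big(\frac\eps2|\nabla\varphi|^2+\frac W\eps\Big).
\]
Given a chemical potential $\mu$ and a mobility $m$ for the phase field, we put
\begin{gather*}
\rho=\textstyle\sum_i\xi_i\rho_i,\qquad \eta=\sum_i\xi_i\eta_i,\qquad J=-\frac12m\nabla\mu,\qquad F=\rho v+(\rho_2-\rho_1)J,\\
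\T=\delta\,\Id-k_0\eps\nabla\varphi\otimes\nabla\varphi,\qquad \tilde\mu=\mu-\tfrac12\big(\omega_2(q_2)-\omega_1(q_1)\big),\\
R_i=K_i\delta(q_0-q_i),\qquad R_0=-R_1-R_2 .
\end{gather*}
The diffuse domain problem is
\begin{equation*}
(\mathrm{DD})\qquad
\begin{aligned}
&\pd_t(\rho v)+\nabla\cdot(v\otimes F)+\nabla\mathsf p=\nabla\cdot(2\eta\sym v+\sigma\T),\qquad\nabla\cdot v=0,\\
&\pd_t\varphi+v\cdot\nabla\varphi=\nabla\cdot(m\nabla\mu),\\
&\tilde\mu+k_0\eps\nabla\cdot(\sigma\nabla\varphi)+k_0\eps^{-1}\sigma\varphi\in\pd\mathbb I_{[-1,1]}(\varphi),\\
&\pd_t(\xi_jc_j)+\nabla\cdot(\xi_jc_jv-\xi_jM_j\nabla q_j)=R_j-\lambda_j,\qquad \lambda_j\in\pd\mathbb I_{I}(q_j),
\end{aligned}
\end{equation*}
in $\Omega$, again with no-slip and no-flux conditions. Here $\mathbb I$ is the indicator function of convex analysis. Without the multipliers $\lambda_j$ this is Model A of Garcke, Lam and Stinner \cite{GLS}. The phase field equation of that model is parabolic only while $\sigma>0$, and the usual equations of state violate this at large concentrations. We therefore confine the potentials to a compact interval $I$ on which $\sigma>0$. Solutions of Model A whose potentials stay in $I$ solve (DD) with $\lambda_j=0$.

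Convergence of Model A to (SI) was derived by formal asymptotics in \cite{GLS} for the mobility $(1-\varphi^2)_+$. The same formal limit is stated in \cite{AGLW} for $m=m_0\eps$. The rigorous results on the diffuse domain approach in \cite{ES,ALS,BES,LMWW} concern prescribed geometries. For a free boundary even existence is an obstacle, because $|\nabla\varphi|^2$ stands under the time derivative in the surface equation, see \cite[Section 2]{AGLW}. Abels, Garcke and Weber \cite{AGW} constructed weak solutions for a different model, designed to remove this term. Recently Abels and Chen \cite{AC} obtained local strong solutions for the variant of Model A with instantaneous adsorption and equal densities. Another class of surfactant models is analysed in \cite{OGW}. All these existence results are for fixed $\eps$.

Without surfactant, sharp interface limits with error estimates are known for a planar Stokes/Cahn--Hilliard system with constant mobility \cite{AM}, and for Navier--Stokes/Allen--Cahn systems \cite{HL,AFM,AFLM,AMu}. The closest result is that of Abels, Fischer and Moser \cite{AFM}, who obtain classical two-phase flow from an Allen--Cahn model with vanishing mobility, equal densities and viscosities, and constant surface tension.

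We prove that (DD) has global weak solutions, and that they converge to the solution of (SI) at the rate $\sqrt\eps$ on every time interval on which the latter is smooth. The mobility $m=m_0\eps$ is included. To our knowledge this is the first global existence result for a model of \cite{GLS} with the full weight $\delta$, and the first rigorous sharp interface limit for a phase field model of two-phase flow with soluble surfactant. The convergence proof uses the relative energy method of Fischer and Hensel \cite{FH} and of Fischer, Laux and Simon \cite{FLS}. Section \ref{sec:comparison} specifies which further ideas come from \cite{FH,AFM}.

Section \ref{sec:main} contains the assumptions and the results. Section \ref{sec:tech} provides the estimates on the interfacial layer and a compactness lemma. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:disc} discusses their scope.

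\section{General assumptions and main results}\label{sec:main}

We write $Q=\Omega\times(0,T)$ and $V=\{X\in H^1_0(\Omega)^n:\nabla\cdot X=0\}$. Our conventions are $(\nabla X)_{kl}=\pd_lX_k$ and $(\nabla\cdot B)_k=\sum_l\pd_lB_{kl}$. Integrals without a domain or a differential are over $\Omega$. We denote the norms of $L^p(\Omega)$ and $L^2(\Gamma)$ by $\norm\cdot_p$ and $\norm\cdot_\Gamma$, and we set $\norm\zeta_{\xi_j}^2=\int\xi_j|\zeta|^2$.

\subsection{Assumptions on the data}

\begin{assump}\label{ass:data}
The domain $\Omega\subset\R^n$, $n\in\{2,3\}$, is bounded and smooth, and $\rho_i,\eta_i,K_i$ are positive constants. On $I=[-a,a]$, $a>0$, the functions $\omega_j$ and $M_j$ are smooth, with
\[
\omega_j''<0,\qquad M_j>0,\qquad \omega_0>0 .
\]
The mobility is $m=m_0\eps+m_1(1-\varphi^2)$, where $m_0>0$, $m_1\ge0$ and $0<\eps\le1$.
\end{assump}

The symmetry of $I$ is a normalisation, since a common shift of the potentials does not change the equations. Any smooth free energies with positive second derivative, for instance those of Henry and Langmuir, are admitted on a compact range of potentials where $\sigma>0$. As functions of the potential, the free energy densities are $\Psi_j(q)=\omega_j(q)+qc_j(q)$. We also use
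\[
\mathcal B_j(q|q')=\Psi_j(q)-q'c_j(q)-\omega_j(q'),
\]
which is comparable to $|q-q'|^2$ by concavity. In particular $\Psi_0\ge\omega_0(0)>0$.

\begin{assump}\label{ass:smooth}
Problem (SI) has a solution $(\Gamma,v^*,\mathsf p^*,q_j^*)$ on $[0,T]$ with the following properties. The $\Gamma(t)=\pd\Omega_1(t)$ form a smooth family of nonempty compact hypersurfaces, and $\overline{\Omega_1(t)}\subset\Omega$. The bulk fields are smooth up to the boundary in each of the two space-time phases, $q_0^*$ is smooth, and $|q_j^*|<a$.
\end{assump}

\subsection{Extensions}

Let $d$ be the signed distance to $\Gamma=\Gamma(t)$, positive in $\Omega_2$, and let $p(x)$ be the closest point on $\Gamma$. Fix $d_0>0$ so small that, for all $t$, the normal coordinates $x=p+s\nu(p)$, $|s|\le3d_0$, are smooth coordinates on a subset of $\Omega$, and the sets $\Gamma\cap B_R(p)$, $p\in\Gamma$, $R\le12d_0$, are uniformly bi-Lipschitz to discs. Put $\Tub=\{|d|<2d_0\}$.

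We extend the velocity and pressure of fluid $i$ smoothly to $\overline Q$ and call the extended velocity and stress $v_i$ and $S_i$. The field $v^*$ itself is only Lipschitz. We extend the $q_j^*$ smoothly to $\overline Q$ so that $|q_j^*|<a$, $q_0^*=q_0^*\circ p$ in $\Tub$, and $q_1^*=0$ near $\pd\Omega$. A star on $\sigma,\omega_j,c_j,M_j$ means evaluation at these extensions.

Let $\gamma\in C_c^\infty(-d_0,d_0)$ be even, with $0\le\gamma(s)\le1-s^2/d_0^2$ on $(-d_0,d_0)$ and $\gamma(0)=1$. We define
\begin{gather*}
N=\gamma(d)\nabla d,\qquad \psi=k_0\int_{-1}^{\varphi}\sqrt{1-s^2}\ds\in[0,1],\qquad e=\delta-N\cdot\nabla\psi\ge0,\\
\chi=\one_{\Omega_2},\qquad f=\xi_2-\chi,\qquad u=v-v^*,\qquad z_j=q_j-q_j^* .
\end{gather*}
The function $e$ is the excess density of \cite{FLS}. The distance between the two solutions is measured by
\[
\mathcal E_\eps(t)=\int|u|^2+\sum_j\xi_jz_j^2+e+|d|\,|f| .
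\]

\subsection{Results on the diffuse domain problem}

The energy and the dissipation of (DD) are
\begin{align*}
\mathcal F&=\int\frac\rho2|v|^2+\sum_j\xi_j\Psi_j(q_j),\\
\mathcal D&=\int2\eta|\sym v|^2+m|\nabla\mu|^2+\sum_j\xi_jM_j|\nabla q_j|^2+\sum_iK_i\delta(q_0-q_i)^2 .
\end{align*}
Let $\mathcal K=\{\zeta\in H^1(\Omega):|\zeta|\le1\}$. Initial data are \emph{admissible} if $v^0$ lies in the $L^2$-closure of $V$, $\varphi^0\in\mathcal K$, $|\int\varphi^0|<|\Omega|$, and the $q_j^0:\Omega\to I$ are measurable. Quantities at $t=0$ are always computed from these data.

\begin{defn}\label{def:weak}
A weak solution of (DD) consists of $v\in L^\infty(0,T;L^2)\cap L^2(0,T;V)$, $\varphi\in L^\infty(0,T;H^1)$ with $|\varphi|\le1$, $\mu\in L^2(0,T;H^1)$, measurable $q_j:Q\to I$, and finite signed measures $\lambda_j$ on $\overline\Omega\times[0,T)$, with the following properties.

(i) We have $\sqrt\delta\,v\in L^2(Q)$ and $\sqrt{\xi_j}\nabla q_j\in L^2(Q)$. Here $\nabla q_j$ is a measurable field such that
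\begin{equation}\label{product}
\nabla(\theta(\varphi)q_j)=\theta'(\varphi)q_j\nabla\varphi+\theta(\varphi)\nabla q_j
\end{equation}
in distributions, for all $\theta\in C^1([-1,1])$ with $\theta(1)=0$ if $j=1$, $\theta(-1)=0$ if $j=2$, and $\theta(\pm1)=0$ if $j=0$.

(ii) For all $\zeta\in C^\infty(\overline Q)$, all $X\in L^\infty(0,T;V\cap W^{1,\infty})$ with $\pd_tX\in L^2(Q)$, and a.e.\ $t$,
\begin{align}
\Big[\int\rho v\cdot X\Big]_0^t&=\int_0^t\!\!\int\rho v\cdot\pd_tX+(v\otimes F-2\eta\sym v-\sigma\T):\nabla X,\label{w:mom}\\
\Big[\int\xi_2\zeta\Big]_0^t&=\int_0^t\!\!\int\xi_2(\pd_t\zeta+v\cdot\nabla\zeta)+J\cdot\nabla\zeta,\label{w:phase}\\
\Big[\int\xi_jc_j\zeta\Big]_0^t&=\int_0^t\!\!\int\big(\xi_jc_j(\pd_t\zeta+v\cdot\nabla\zeta)-\xi_jM_j\nabla q_j\cdot\nabla\zeta+R_j\zeta\big)-\int_{\overline\Omega\times[0,t]}\zeta\,\mathrm d\lambda_j .\label{w:surf}
\end{align}

(iii) For a.e.\ $t$, all $\zeta\in\mathcal K$, and all Lipschitz fields $X$ vanishing on $\pd\Omega$,
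\begin{align}
\int k_0\eps\sigma\nabla\varphi\cdot\nabla(\zeta-\varphi)&\ge\int(\tilde\mu+k_0\eps^{-1}\sigma\varphi)(\zeta-\varphi),\label{w:vi}\\
\int\sigma\T:\nabla X&=\int(\delta c_0\nabla q_0-\tilde\mu\nabla\varphi)\cdot X .\label{w:stress}
\end{align}

(iv) For a.e.\ $t$,
\begin{equation}\label{w:energy}
\mathcal F(t)+\int_0^t\mathcal D+a\sum_j|\lambda_j|(\overline\Omega\times[0,t])\le\mathcal F(0).
\end{equation}
\end{defn}

By density, \eqref{w:phase} holds for $\zeta\in H^1(Q)$. For regular solutions, \eqref{w:stress} is the equation for $\mu$ multiplied by $X\cdot\nabla\varphi$. For such solutions the energy balance shows that \eqref{w:energy} amounts to $\int q_j\,\mathrm d\lambda_j=a|\lambda_j|$, which is the condition $\lambda_j\in\pd\mathbb I_I(q_j)$.

\begin{thm}[Global existence]\label{thm:exist}
Under Assumption \ref{ass:data}, problem $(\mathrm{DD})$ has a weak solution for all admissible initial data and all $T>0$.
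\end{thm}

\subsection{Convergence results}

\begin{thm}[Sharp interface limit]\label{thm:conv}
Let Assumptions \ref{ass:data} and \ref{ass:smooth} hold and let $A_0>0$. There are $\eps_0,C>0$ such that, for $\eps\le\eps_0$, every weak solution of $(\mathrm{DD})$ with $\mathcal E_\eps(0)\le A_0\eps$ satisfies
\begin{equation}\label{mainest}
\esssup_{0<t<T}\mathcal E_\eps(t)+\int_0^T\Big(\sum_j\norm{\nabla z_j}_{\xi_j}^2+\sum_i\norm{z_i}_\delta^2+\eps\norm{\nabla\mu}_2^2\Big)+\sum_j|\lambda_j|(\overline\Omega\times[0,T))\le C\eps .
\end{equation}
\end{thm}

\begin{cor}\label{cor:conv}
In the situation of Theorem \ref{thm:conv}, for a.e.\ $t$,
\[
\norm{v-v^*}_2+\norm{\xi_2-\one_{\Omega_2}}_1+\sum_i\norm{c_i-c_i^*}_{L^2(\Omega_i(t))}+\norm{c_0-c_0^*}_\delta\le C\sqrt\eps ,
\]
and for all $\zeta\in C^1(\overline\Omega)$,
\[
\Big|\int\delta c_0\zeta-\int_{\Gamma(t)}c_0^*\zeta\Big|+\Big|\int\sigma\T\zeta-\int_{\Gamma(t)}\sigma^*(\Id-\nu\otimes\nu)\zeta\Big|\le C\sqrt\eps\,\norm\zeta_{C^1}.
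\]
\end{cor}

\begin{remark}
The natural initial data are well prepared. Take $v^0=v^*(0)$, $q_j^0=q_j^*(0)$, and $\varphi^0=\sin(d/\eps)$ for $|d|\le\pi\eps/2$, continued by $\pm1$. Then $e=(1-\gamma(d))\delta$ at $t=0$, and $\mathcal E_\eps(0)\le C\eps^2$.
\end{remark}

\section{Technical results}\label{sec:tech}

In Sections \ref{sec:excess}--\ref{sec:discrepancy} both assumptions hold, $\eps$ is small, and we consider a weak solution with $\mathcal E_\eps(0)\le1$. The constants in $\lesssim$ and $O(\cdot)$ depend only on the data and on the smooth solution. They do not depend on $\eps$, $t$, $A_0$, or the function $r$ introduced below. Since $\int\delta=\int e-\int\psi\nabla\cdot N$, the initial energy is bounded, and \eqref{w:energy} gives $\int\delta\lesssim1$ for a.e.\ $t$.

\subsection{On the excess density}\label{sec:excess}

Put $\alpha=\sqrt{k_0\eps}\,\nabla\varphi$ and $\beta=\sqrt{2k_0W/\eps}$, and let $\Xi=\frac12(|\alpha|^2-\beta^2)$ be the discrepancy. Then $\delta=\frac12(|\alpha|^2+\beta^2)$, $\nabla\psi=\beta\alpha$, $\T=\delta\,\Id-\alpha\otimes\alpha$, and
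\[
2e=|\alpha-\beta N|^2+(1-|N|^2)\beta^2,\qquad (|\alpha|-\beta)^2\le2e,\qquad (1-|N|)\delta\le e\le2\delta .
\]
Let $\alpha_\tau$ be the part of $\alpha$ orthogonal to $\nabla d$ in $\Tub$. It follows that
\begin{equation}\label{coer}
d^2\delta\lesssim e,\qquad |\alpha_\tau|^2\le2e,\qquad |\Xi|+|\nabla\psi-\delta N|+|\alpha\otimes\alpha-\delta N\otimes N|\lesssim\sqrt{\delta e}.
\end{equation}
Expanding $(\alpha-\beta N)\otimes(\alpha-\beta N)$ and using $\beta^2=\delta-\Xi$, we get the first of the second order relations
\begin{equation}\label{second}
\alpha\otimes\alpha=\nabla\psi\otimes N+N\otimes(\nabla\psi-\delta N+\Xi N)+O(e),\qquad N\cdot(\nabla\psi-\delta N)=O(e).
\end{equation}
The other one holds because its left-hand side is $(1-|N|^2)\delta-e$. Set $\psi_2=\psi$ and $\psi_1=1-\psi$. Both $\psi_i$ and $\xi_i$ are Lipschitz functions of $\varphi$, and they agree at $\pm1$. Therefore
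\begin{equation}\label{layer}
|\psi_i-\xi_i|\lesssim W=2\xi_1\xi_2\lesssim\eps\delta,\qquad |\psi-\chi|\lesssim|f|,\qquad m\lesssim\eps(1+\delta).
\end{equation}
Finally, \eqref{w:vi} with the test function $(1-\zeta)\varphi$, $0\le\zeta\le1$, gives
\begin{equation}\label{cacc}
\int\delta\zeta\lesssim\int\eps|\nabla\varphi||\nabla\zeta|+(\eps^{-1}+|\mu|)\zeta .
\end{equation}
By homogeneity and truncation this holds for all nonnegative $\zeta\in H^1(\Omega)$.

\subsection{The corrected velocity and the relative energy}

The Marangoni force and the jump in viscosity produce a kink in $v^*$ at $\Gamma$. The corresponding kink in $v$ sits at the diffuse interface. Before comparing the velocities we move the first kink to a smoothed position of the second.

Fix $r\in C^1([0,T])$ with
\begin{equation}\label{r}
\sqrt\eps\le r\le\eps^{3/8},\qquad 0\le r'\le1,
\end{equation}
and set $\ell=(r^2+d^2)^{1/2}$. Integrals with respect to $s$ are taken along the segment $p+s\nu(p)$, $|s|<2d_0$. Choose a cut-off $\hat\gamma\in C_c^\infty(-2d_0,2d_0)$ equal to $1$ on $[-d_0,d_0]$, and define two height functions on $\Gamma$ by
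\[
h(p)=\int\hat\gamma(s)(\chi-\psi)\ds,\qquad \tilde h(p)=-\int\hat\gamma(s)f\ds .
\]
Let $0\le\Phi_0\in C_c^\infty(B_3(0))$ equal $1$ on $B_2(0)$. For $x\in\Tub$ put
\[
H(x)=\int_\Gamma\Phi(x,\cdot)\,\tilde h,\qquad \Phi(x,p)=\frac{\Phi_0((x-p)/\ell(x))}{\int_\Gamma\Phi_0((x-\cdot)/\ell(x))}.
\]
The denominator is comparable to $\ell^{n-1}$. The kernel is supported in $|p-p(x)|<4\ell$, and $|\nabla_x^k\Phi|\lesssim\ell^{1-n-k}$ for $k\le2$. Thus $\Phi$ is dominated by the averages $\Av_\ell g(p)=\ell^{1-n}\int_{\Gamma\cap B_{4\ell}(p)}|g|$. As $n\le3$, these satisfy
\begin{equation}\label{av}
\norm{\Av_\ell g}_\Gamma\lesssim\min\big\{\norm g_\Gamma,\ \ell^{-1}\norm g_{L^1(\Gamma)}\big\},\qquad \Av_\ell g\lesssim\ell^{-2}\norm g_{L^1(\Gamma)} .
\end{equation}

On $\Gamma$ we have $\nabla(v_2-v_1)=b\otimes\nu$ for a smooth field $b$, and $b\cdot\nu=0$ by incompressibility. Extend $b$ as $\hat\gamma(d)\,b\circ p$ and define
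\[
B=b\otimes\nabla d-\nabla d\otimes b,\qquad \Theta(d,H)=\tfrac12\big[(d-H)_+^2-d_+^2-(-H)_+^2\big],
\]
\begin{equation}\label{w}
w=\nabla\cdot(\Theta B)=\Theta_d\,b+\Theta_H\,B\nabla H+\Theta\,\nabla\cdot B .
\end{equation}
Here $\Theta_d=(d-H)_+-d_+$ and $\Theta_H=(-H)_+-(d-H)_+$ are Lipschitz functions, and
\begin{equation}\label{Theta}
|\Theta_d|\le|H|,\qquad|\Theta_H|\le|d|,\qquad|\Theta|\le|d||H| .
\end{equation}
The field $w$ is supported in $\Tub$, and it is solenoidal because $B$ is skew. By \eqref{w:phase}, $\pd_tH$ and $\pd_t\nabla H$ are square integrable in time with values in $L^\infty$. Hence
\[
\bar v=v^*+w
\]
is an admissible test function in \eqref{w:mom}. We write $U=v-\bar v=u-w$.

Let $\vartheta$ be a smooth odd nondecreasing function of $d$ that equals $d$ for $|d|\le d_0$ and is locally constant outside $\Tub$. The relative energy, the relative dissipation and the admissible error are
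\begin{align*}
E&=\int\frac\rho2|U|^2+\sum_j\xi_j\mathcal B_j(q_j|q_j^*)+\sigma^*e+\vartheta f,\\
D&=\int|\nabla U|^2+m|\nabla\mu|^2+\sum_j\xi_j|\nabla z_j|^2+\sum_i\delta(z_0-z_i)^2,\\
\RR&=r^2+r\sqrt D+\eps^{1/4}D .
\end{align*}
Since $|f|\le1$, we have
\begin{equation}\label{bathtub}
\Big(\int|f|\ds\Big)^2\le4\int|s||f|\ds .
\end{equation}
By \eqref{w} and \eqref{Theta}, $|w|\lesssim\Av_\ell\tilde h$, so that $\norm w_2^2\lesssim\int|d||f|$. As $f$ has the sign of $-d$, we fix the orientation by replacing $\vartheta$ with its negative from now on: thus $\vartheta=-d$ near $\Gamma$, and $\vartheta f$ is comparable to $|d||f|$. Consequently
\begin{equation}\label{equiv}
E\lesssim\mathcal E_\eps\lesssim E .
\end{equation}

In Sections \ref{sec:segments}--\ref{sec:discrepancy} we fix a time at which \eqref{w:vi} and \eqref{w:stress} hold and
\begin{equation}\label{small}
E\le r^2 .
\end{equation}
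Then $\norm u_2+\norm U_2+\norm{z_j}_{\xi_j}\lesssim r$ and $\norm U_{H^1}+\norm{z_i}_\delta\lesssim r+\sqrt D$. From here on $\md=\pd_t+v^*\cdot\nabla$. Since $v^*$ is Lipschitz and transports $\Gamma$, we have $|\md d|\lesssim|d|$ in $\Tub$.

\subsection{Estimates along normal segments}\label{sec:segments}

Let $\Lambda(p)=\int(e+|s||f|)\ds$, so that $\int_\Gamma\Lambda\lesssim r^2$. We call $p$ and its segment \emph{good} if $\Lambda(p)\le\frac18\min\{1,d_0^2\}$.

\begin{lemma}\label{lem:segments}
For a.e.\ $p\in\Gamma$,
\begin{equation}\label{seg1}
\int\delta\ds\lesssim1+\Lambda,\qquad |h|+|\tilde h|\lesssim\sqrt\Lambda,\qquad |h-\tilde h|\lesssim\eps(1+\Lambda),\qquad |\surf h|\lesssim\sqrt\Lambda+\Lambda .
\end{equation}
For a.e.\ good $p$ and all $y\ge0$,
\begin{equation}\label{seg2}
\int|\psi-\one_{s>h}|\ds\lesssim\eps,\qquad \int_{|s-h|>y}\delta\ds\lesssim\Lambda+\exp\Big(-\frac y{C\eps}\Big).
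\end{equation}
\end{lemma}

\begin{proof}
On a segment $\delta=e+\gamma\pd_s\psi$, and integration by parts gives the first bound. The next two follow from \eqref{bathtub} and \eqref{layer}. Differentiating under the integral, we find $|\surf h|\lesssim\int\beta|\alpha_\tau|\ds\lesssim\int\sqrt{\delta e}\ds$, which gives the fourth.

The inequality $|\pd_s\psi|\le\delta$ implies $\pd_s\psi\ge-e$ and $\delta\le2e+\pd_s\psi$. Let $p$ be good. Then $\varphi$ has a zero $s_0\in(-d_0,d_0)$, since otherwise $\int|s||f|\ds\ge d_0^2/4$. At $s_0$ we have $\psi=\frac12$. Hence $\psi\ge\frac14$ to the right of $s_0$ and $\psi\le\frac34$ to the left, and therefore
\[
|\psi-\one_{s>s_0}|\lesssim W\lesssim\eps\delta
\]
on the whole segment. Integration gives $|h-s_0|\lesssim\eps$ and the first part of \eqref{seg2}. For a.e.\ $y$ the function $\mathsf t(y)=\int_{s>s_0+y}\delta\ds$ satisfies
\[
\mathsf t(y)\le2\Lambda+1-\psi(s_0+y)\le2\Lambda-C\eps\,\mathsf t'(y).
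\]
Thus $\mathsf t(y)\le2\Lambda+\mathsf t(0)\exp(-y/(C\eps))$. The left half of the segment is treated in the same way.
\end{proof}

The points that are not good have measure $O(r^2)$. By \eqref{seg1}, the segments over any set of measure $O(r^2)$ carry $\delta$-mass $O(r^2)$. By \eqref{coer}, so does $\Omega\setminus\Tub$.

Let $\zeta^\sharp(p)$ be the supremum of $|\zeta|$ over the segment through $p$. The one-dimensional Sobolev inequality and \eqref{bathtub} give, for $\zeta\in H^1(\Omega)$,
\begin{equation}\label{sharp}
\norm{\zeta^\sharp}_\Gamma^2\lesssim\norm\zeta_2\norm\zeta_{H^1},\qquad \int|f||\zeta|\lesssim r\big(\norm{\zeta^\sharp}_\Gamma+\norm\zeta_2\big).
\end{equation}
In particular $\norm f_1\lesssim r$ and $\norm{U^\sharp}_\Gamma^2+\int|f||U|\lesssim\RR$.

\subsection{Estimates for the corrector}

\begin{lemma}\label{lem:corr}
There is a function $G\ge0$, constant on segments and zero outside $\Tub$, with $G\lesssim1$ and $\norm G_\Gamma+\norm G_\delta\lesssim r$, such that
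\begin{equation}\label{corr1}
|w|+|(\nabla w)^TN|\lesssim G,\qquad|\nabla w|\lesssim1 .
\end{equation}
Moreover,
\begin{equation}\label{corr2}
\Big\|\nabla\bar v-\sum_i\psi_i\nabla v_i\Big\|_2\lesssim r,\qquad \int|U||\md w|\lesssim\RR .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: pointwise bounds.} Define
\[
G=r+\sup_{r\le\ell\le3d_0}\Av_\ell(\sqrt\Lambda+\Lambda).
\]
By \eqref{av}, $(\Av_\ell\sqrt\Lambda)^2\lesssim\Av_\ell\Lambda\lesssim1$. The maximal theorem bounds the $L^2$ norm of $\sup_\ell\Av_\ell\sqrt\Lambda$ by $Cr$. The same bound for $\sup_\ell\Av_\ell\Lambda$ follows by summing $\norm{\Av_\ell\Lambda}_\Gamma\lesssim r^2/\ell$ over dyadic $\ell\ge r$. Then also $\norm G_\delta^2\lesssim\int_\Gamma(1+\Lambda)G^2\lesssim r^2$.

By \eqref{seg1}, $|H|\lesssim G$. For $k=1,2$ the kernel $\nabla_x^k\Phi$ has integral zero over $\Gamma$. Poincar\'e's inequality, \eqref{seg1} and $\eps\le r^2\le\ell G$ give
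\begin{equation}\label{H}
\ell^k|\nabla^kH|\lesssim\ell\,\Av_\ell(\surf h)+\Av_\ell(h-\tilde h)\lesssim\ell G .
\end{equation}
Differentiating \eqref{w} and using \eqref{Theta} and \eqref{H}, we obtain $|w|\lesssim G$ and
\begin{equation}\label{gradw}
\nabla w=(\one_{d>H}-\chi)\,b\otimes\nabla d+O(G).
\end{equation}
Since $b\cdot N=0$, this proves \eqref{corr1}.

\emph{Step 2: the gradient.} We have
\[
\sum_i\psi_i\nabla v_i-\nabla v^*=(\psi-\chi)\big(b\otimes\nabla d+O(|d|)\big).
\]
In view of \eqref{gradw} it suffices to show $\int_{\Tub}|\psi-\one_{d>H}|\lesssim r^2$. Let $C_H$ be such that $|\nabla H|\le C_HG$. We may discard the segments that are not good or on which $C_HG>\frac12$, since their volume is $O(r^2)$. On the others, \eqref{seg2} lets us replace $\psi$ by $\one_{s>h}$. Wherever $\one_{s>h}\ne\one_{s>H}$, the number $s$ lies between $h$ and $H(p+s\nu)$, so that
\[
|s-h|\le|H(p)-h|+C_HG|s|,\qquad\text{and hence}\qquad |s-h|\le2|H(p)-h|+2C_HG|h| .
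\]
The integral of the last expression over $\Gamma$ is bounded by a multiple of
\[
r\norm{\surf h}_{L^1(\Gamma)}+\norm{h-\tilde h}_{L^1(\Gamma)}+\norm G_\Gamma\norm h_\Gamma\lesssim r^2 .
\]

\emph{Step 3: the material derivative.} Where $\one_{d>H}\ne\chi$ we have $|\md d|\lesssim|d|\le|H|$. So \eqref{w}, \eqref{Theta} and \eqref{H} give
\begin{equation}\label{mdw}
|\md w|\lesssim G+|\md H|+\ell|\md\nabla H| .
\end{equation}
Write $H(x)=-\int\hat\Phi(x,y)f(y)\,\mathrm dy$. The kernel $\hat\Phi(x,y)$ is $\Phi(x,p(y))\hat\gamma(d(y))$ divided by the Jacobian of the normal coordinates. By \eqref{w:phase},
\[
\pd_tf+\nabla\cdot(fv^*+fu+\chi u+J)=0 .
\]
With $\md_{x,y}=\pd_t+v^*(x)\cdot\nabla_x+v^*(y)\cdot\nabla_y$, it follows for $k=0,1$ that
\[
\md\nabla^kH=-\int f\,\md_{x,y}\nabla_x^k\hat\Phi\,\mathrm dy-\int(fu+J)\cdot\nabla_y\nabla_x^k\hat\Phi\,\mathrm dy+\int_\Gamma(u\cdot\nu)\nabla_x^k\hat\Phi .
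\]
From $p=y-d\nabla d$ we get $\md p(y)=v^*(p(y))+O(|d(y)|)$. Hence, on the support of the kernel,
\[
|\md_{x,y}(x-p(y))|\lesssim\ell+|d(y)|,\qquad \ell^{-1}|\md\ell|+|\md\nabla\ell|\lesssim1+r\ell^{-2}.
\]
The second bound uses $r'\le1$. The denominator of $\Phi$ is differentiated by the transport theorem with the velocity $v^*$, where the same bounds apply with $d(y)=0$. We conclude that
\[
|\md_{x,y}\nabla_x^k\hat\Phi|\lesssim\ell^{1-n-k}\Big(1+\frac r{\ell^2}+\frac{|d(y)|}\ell\Big),\qquad |\nabla_y\nabla_x^k\hat\Phi|\lesssim\ell^{-n-k}.
\]
By \eqref{layer}, $\int|J|\ds\lesssim\sqrt\eps(1+\sqrt\Lambda)\,\mathsf j$, where $\mathsf j^2=\int m|\nabla\mu|^2\ds$ and $\norm{\mathsf j}_\Gamma\lesssim\sqrt D$. Altogether,
\[
\ell^k|\md\nabla^kH|\lesssim\Big(1+\frac r{\ell^2}\Big)\Av_\ell\sqrt\Lambda+\Av_\ell u^\sharp+\frac{\sqrt\eps}\ell\Av_\ell\mathsf j+\frac1\ell\Av_\ell\big(\Lambda+\sqrt\Lambda\,u^\sharp+\sqrt{\eps\Lambda}\,\mathsf j\big).
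\]
We take the $L^2(\Gamma)$ norm at fixed $s$. In \eqref{av} we use the $L^1$ bound for the last term and the $L^2$ bound for the others. Since $\int\ell^{-2}\ds\le\pi/r$, $\int\ell^{-1}\ds\lesssim|\log\eps|$ and $u^\sharp\lesssim U^\sharp+G$, inequality \eqref{mdw} yields
\[
\int\norm{\md w(\cdot+s\nu)}_\Gamma\ds\lesssim r+\norm{U^\sharp}_\Gamma+|\log\eps|\sqrt{\eps D}.
\]
Multiplied by $\norm{U^\sharp}_\Gamma$, the left-hand side controls $\int|U||\md w|$ and the right-hand side is $O(\RR)$.
\end{proof}

\subsection{A substitute for the trace theorem}

The relative energy does not prevent $\delta$ from concentrating on small droplets or filaments, on which an $H^1$ function can be large. The next lemma controls this effect through the equation for $\mu$.

\begin{lemma}\label{lem:trace}
We have $\sqrt\eps\,\norm\mu_{H^1}\lesssim r+\sqrt D$. Moreover,
\begin{equation}\label{trace}
\int\big(\delta|z_0|+\delta|d|+\sqrt{\delta e}\big)|U|\lesssim\RR .
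\end{equation}
\end{lemma}

\begin{proof}
We have $\int N\cdot\nabla\varphi=-2\int\xi_2\nabla\cdot N=2|\Gamma|+O(r)$. Since $N\cdot\alpha\ge-\sqrt{2e}$, it follows that $\int|N\cdot\nabla\varphi|\lesssim r/\sqrt\eps$. Now \eqref{w:stress} with $X=N$ gives
\[
\Big|\int\mu N\cdot\nabla\varphi\Big|\lesssim\frac r{\sqrt\eps}+\sqrt D .
\]
If $\bar\mu$ is the mean of $\mu$, then $|\int(\mu-\bar\mu)N\cdot\nabla\varphi|\lesssim\norm{\nabla\mu}_2\lesssim\sqrt{D/\eps}$ by integration by parts. This bounds $\bar\mu$ and proves the first claim.

The factor of $|U|$ in \eqref{trace} has the form $\delta g$ with $0\le g\lesssim1$ and $\norm g_\delta\lesssim r$. The good segments therefore contribute $O(r\norm{U^\sharp}_\Gamma)$. The rest of $\Omega$ has $\delta$-mass $O(r^2)$. We may assume $U\neq0$. With $L=\norm U_{H^1}/r$ and $\zeta=(|U|-L)_+$, the rest contributes at most a multiple of $r\norm U_{H^1}+\int\delta\zeta$. From $\zeta\le L^{-5}|U|^6$, $\zeta^2\le L^{-4}|U|^6$ and $H^1\subset L^6$ we obtain
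\[
\norm\zeta_1\lesssim r^5\norm U_{H^1},\qquad\norm\zeta_2\lesssim r^2\norm U_{H^1}.
\]
So \eqref{cacc} gives
\[
\int\delta\zeta\lesssim\big(\sqrt\eps+r^5\eps^{-1}+r^2\norm\mu_2\big)\norm U_{H^1}\lesssim r(r+\sqrt D)+\eps^{1/4}(r+\sqrt D)^2,
\]
where we used $r^4\le\eps$ and $r^2\eps^{-1/2}\le\eps^{1/4}$.
\end{proof}

\subsection{On the discrepancy}\label{sec:discrepancy}

Let $\Sigma=-N\cdot(N\cdot\nabla)v^*$. Because $b\cdot\nu=0$, this function is continuous across $\Gamma$ and hence Lipschitz. On $\Gamma$ it equals $\surf\cdot v^*$. Estimate \eqref{coer} only gives $\int|\Xi|\lesssim r$, and we need a quadratic bound.

\begin{lemma}\label{lem:disc}
We have $|\int\sigma^*\Sigma\,\Xi|\lesssim\RR$.
\end{lemma}

\begin{proof}
We use Lipschitz truncation, cf.\ \cite[Section 6.6]{EG}. The bounded function $h$ is Lipschitz, with a uniform constant, on the set where the maximal function of $|\surf h|$ is at most $2$. By the weak type inequality and \eqref{seg1}, the complement of this set has measure at most
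\[
C\int_{\Gamma\cap\{|\surf h|>1\}}|\surf h|\lesssim\int_\Gamma\Lambda\lesssim r^2 .
\]
Let $\hat h$ be a Lipschitz extension from that set to $\Gamma$, and let $\Gamma'$ consist of the good points at which $\hat h=h$. Then $|\Gamma\setminus\Gamma'|\lesssim r^2$, and $\surf\hat h=\surf h$ a.e.\ on $\Gamma'$.

Put $L=\eps^{3/4}$. Let $g$ be the odd function with $g(y)=\min\{y,(2L-y)_+\}$ for $y\ge0$, and take
\[
X=\Sigma\,g(d-\hat h\circ p)\,N
\]
in \eqref{w:stress}. We have $\T:N\otimes\nabla d=\gamma(d)(|\alpha_\tau|^2-\Xi)$, and $\nabla(\hat h\circ p)$ is orthogonal to $\nabla d$. Therefore, in $\Tub$,
\[
|\T:\nabla X+\Sigma\,\Xi|\lesssim e+\delta\one_{|d-\hat h|>L}+\delta|g|+\sqrt{\delta e}\,|\surf\hat h| .
\]
By Lemma \ref{lem:segments}, the right-hand side has integral $O(\Lambda+\eps)$ along segments over $\Gamma'$. On the other segments it is $O(\delta)$. Its total integral is thus $O(r^2)$. Also $\int|\sigma-\sigma^*||\Xi|\lesssim r^2$ by \eqref{coer}.

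It remains to bound the right-hand side of \eqref{w:stress}. First,
\[
\Big|\int\delta c_0\nabla q_0\cdot X\Big|\lesssim\int_{\Tub}\delta|g|+L\norm{\nabla z_0}_\delta\lesssim\RR .
\]
Next let $\mathsf g(p)=\int|\pd_s\varphi||g|\ds$. For $p\in\Gamma'$ we split the segment into the sets $k\eps\le|s-h|<(k+1)\eps$. The Cauchy--Schwarz inequality and \eqref{seg2} give
\[
\mathsf g\lesssim\sum_{0\le k\le2L/\eps}(k+1)\eps\big(\sqrt\Lambda+\exp(-k/C)\big)\lesssim\sqrt{\eps\Lambda}+\eps .
\]
For $p\notin\Gamma'$ we use $\mathsf g^2\lesssim L^3\eps^{-1}(1+\Lambda)\le\eps(1+\Lambda)$. Hence $\norm{\mathsf g}_\Gamma\lesssim\sqrt\eps\,r$, and by \eqref{sharp} and Lemma \ref{lem:trace},
\[
\Big|\int\tilde\mu\nabla\varphi\cdot X\Big|\lesssim\sqrt\eps\,r\,(1+\norm\mu_{H^1})\lesssim\RR .\qedhere
\]
\end{proof}

\subsection{A compactness result}

In this section $\eps$ is fixed and only Assumption \ref{ass:data} is used. Neither $\nabla\varphi$ nor $q_0$ is shown to be compact before the other. Both are obtained together from a monotonicity identity.

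\begin{lemma}\label{lem:compact}
Let $\varphi_k(t)\in\mathcal K$ and $q_{j,k}(t)\in C^1(\overline\Omega;I)$, and let a subscript $k$ mark the quantities formed from them. Suppose that
\begin{itemize}
\item[(a)] $\varphi_k$ is bounded in $L^\infty(0,T;H^1)$, $\varphi_k\to\varphi$ in $L^2(Q)$, and $\sqrt{\xi_{j,k}}\nabla q_{j,k}$ is bounded in $L^2(Q)$;
\item[(b)] for each $\zeta\in C^\infty(\overline\Omega)$, the functions $t\mapsto\int\xi_{j,k}c_{j,k}\zeta$ are bounded in $BV(0,T)$;
\item[(c)] $\int\sigma_k\nabla\varphi_k\cdot\nabla(\zeta-\varphi_k)\ge\int g_k(\zeta-\varphi_k)$ for a.e.\ $t$ and all $\zeta\in\mathcal K$, with $g_k$ bounded in $L^2(0,T;L^6)$.
\end{itemize}
Then, along a subsequence, $\nabla\varphi_k\to\nabla\varphi$ in $L^2(Q)$ and $q_{j,k}$ converges a.e.\ on $\{\xi_j>0\}$.
\end{lemma}

\begin{proof}
We pass to subsequences without comment. In (c) take $\zeta=\varphi_k-\theta^2(\varphi_k-\bar\varphi)$, where $\theta$ is a cut-off function on a ball and $\bar\varphi$ is the mean of $\varphi_k$ over the part of that ball in $\Omega$. This gives the Caccioppoli inequality up to the boundary. By the Sobolev--Poincar\'e inequality and Gehring's lemma \cite[Chapter V]{Gi}, there is $p>2$ with $\norm{\nabla\varphi_k}_p\le C(\norm{\nabla\varphi_k}_2+\norm{g_k}_6)$. Interpolation with (a) shows that $\delta_k$ is bounded in $L^{p_1}(Q)$ for some $p_1>1$.

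Consider the pairs
\[
(\mathsf a_k,\mathsf b_k)=(\delta_kc_{0,k},\,W_kq_{0,k})\qquad\text{and}\qquad(\mathsf a_k,\mathsf b_k)=(\xi_{i,k}c_{i,k},\,\xi_{i,k}q_{i,k}),
\]
with weak limits $(\mathsf a,\mathsf b)$. We claim that
\begin{equation}\label{cc}
\int_Q\mathsf a_k\mathsf b_k\to\int_Q\mathsf a\mathsf b,
\end{equation}
cf.\ \cite[Lemma 5.1]{Li}. Indeed, $\mathsf b_k$ is bounded in $L^\infty(Q)\cap L^2(0,T;H^1)$. So it is approximated in $L^{p_1'}(Q)$, uniformly in $k$, by its local spatial means glued with a finite smooth partition of unity. For these approximations the limit follows from (b) and Helly's theorem.

For the bulk pairs, \eqref{cc} and the strong convergence of $\xi_{i,k}$ give
\[
\lim_k\lim_l\int_Q\xi_i^2(c_{i,k}-c_{i,l})(q_{i,k}-q_{i,l})=0 .
\]
Since $c_i'>0$, the assertion on $q_{i,k}$ follows by weak lower semicontinuity.

Next take $\zeta=\varphi_k+\theta(\varphi-\varphi_k)$ in (c), with $\theta=W=W(\varphi)$ or $\theta=1$. This gives
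\begin{equation}\label{minty}
\limsup_k\int_Q\theta\,\sigma_k\nabla\varphi_k\cdot\nabla(\varphi_k-\varphi)\le0 .
\end{equation}
Dropping the index $j=0$, we have the algebraic identity
\begin{align*}
&k_0\eps(\sigma_k\nabla\varphi_k-\sigma_l\nabla\varphi_l)\cdot\nabla(\varphi_k-\varphi_l)+(\delta_kc_k-\delta_lc_l)(q_k-q_l)+\frac{k_0}\eps(\sigma_k-\sigma_l)(W_k-W_l)\\
&\qquad=\frac{k_0\eps}2(\sigma_k+\sigma_l)|\nabla(\varphi_k-\varphi_l)|^2+\delta_k\mathcal B_0(q_k|q_l)+\delta_l\mathcal B_0(q_l|q_k).
\end{align*}
Multiply by $W$, integrate over $Q$, and let first $l$ and then $k$ tend to infinity. By \eqref{cc} and \eqref{minty}, the upper limit of the left-hand side is nonpositive. By weak lower semicontinuity, $\nabla\varphi_k$ and $q_{0,k}$ converge in measure on $\{|\varphi|<1\}$. As $\nabla\varphi=0$ a.e.\ on $\{|\varphi|=1\}$, the former set equals $\{\delta>0\}$ up to a null set. By higher integrability, $\nabla\varphi_k\to\nabla\varphi$ in $L^2(\{|\varphi|<1\})$. Finally, \eqref{minty} with $\theta=1$ gives $\int_{\{|\varphi|=1\}}\sigma_k|\nabla\varphi_k|^2\to0$.
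\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Existence for (DD)}

Here constants may depend on $\eps$ and on the initial data. As in \cite{ADG,AGW}, we discretise in time, with step $\tau$. Choose finite-dimensional spaces $V_\tau$ of smooth, compactly supported solenoidal fields that increase as $\tau\downarrow0$ and whose union is dense in $V\cap W^{1,6}$. We let them increase so slowly that $\norm X_{C^1}\le\tau^{-1/4}\norm X_2$ on $V_\tau$. The initial velocity is the $L^2$ projection of $v^0$ onto $V_\tau$.

\emph{Step 1: the scheme.} In this section a prime marks the previous time level. We seek $\varphi\in\mathcal K$, $\mu\in H^1(\Omega)$, $q_j\in H^3(\Omega;I)$ and $v\in V_\tau$ such that
\begin{alignat}{2}
&\int(\varphi-\varphi')\zeta=\tau\int(\varphi'v'-m'\nabla\mu)\cdot\nabla\zeta &&\quad\forall\zeta\in H^1(\Omega),\label{s1}\\
&\int k_0\eps\sigma\nabla\varphi\cdot\nabla(\zeta-\varphi)\ge\int(\tilde\mu+k_0\eps^{-1}\sigma\varphi')(\zeta-\varphi)&&\quad\forall\zeta\in\mathcal K,\label{s2}\\
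&\mathcal L_j(\zeta-q_j)\ge0&&\quad\forall\zeta\in H^3(\Omega;I),\label{s3}\\
&\int(\rho v-\rho'v')\cdot X+\tau\int(2\eta\sym v-v\otimes F):\nabla X=\tau\int\mathsf f\cdot X&&\quad\forall X\in V_\tau .\label{s4}
\end{alignat}
Here $F=\rho'v'-\frac12(\rho_2-\rho_1)m'\nabla\mu$, $\mathsf f=-\varphi'\nabla\mu-\sum_j\xi_jc_j\nabla q_j$, and
\[
\mathcal L_j(\zeta)=\int(\xi_jc_j-\xi_j'c_j'-\tau R_j)\zeta+\tau\int\xi_j(M_j\nabla q_j-c_jv')\cdot\nabla\zeta+\tau^2(q_j,\zeta)_{H^3}.
\]

Fix $\bar q\in C(\overline\Omega;I^3)$, and use it in place of $q$ in \eqref{s2} and in the coefficients $M_j,c_j$ of the second integral in $\mathcal L_j$. Then \eqref{s1}--\eqref{s2} is the optimality system for minimising
\[
\int\Big(\frac{k_0\eps}2\sigma|\nabla\varphi|^2+\Big(\frac{\omega_2-\omega_1}2-\frac{k_0}\eps\sigma\varphi'\Big)\varphi\Big)+\frac1{2\tau}\norm{\varphi-\varphi'+\tau\nabla\cdot(\varphi'v')}_{-1}^2
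\]
over $\varphi\in\mathcal K$ with $\int\varphi=\int\varphi^0$, where $\norm\cdot_{-1}$ is dual to $\norm{\sqrt{m'}\,\nabla\cdot}_2$. The mean of $\mu$ is a Lagrange multiplier, which exists because $|\int\varphi^0|<|\Omega|$. The functional is uniformly convex, so $\varphi$ is unique, bounded in $H^1$, and depends continuously on $\bar q$ in $H^1$.

Given $\varphi$, the three inequalities \eqref{s3} characterise the minimiser of a uniformly convex functional on $H^3(\Omega;I^3)$. This is because $-\omega_j$ is convex and the $-R_j$ are the partial derivatives of $\frac12\sum_iK_i\delta(q_0-q_i)^2$. Since $H^3\subset C^1(\overline\Omega)$, the map $\bar q\mapsto q$ is continuous with bounded range in $H^3$. Schauder's theorem gives a solution of \eqref{s1}--\eqref{s3}.

By \eqref{s1}, $\int(\rho-\rho')\zeta=\tau\int F\cdot\nabla\zeta$. Using this with $\zeta=\frac12|v|^2$ shows that the linear system \eqref{s4} is coercive, and that its solution satisfies
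\begin{equation}\label{kin}
\frac12\int\big(\rho|v|^2-\rho'|v'|^2+\rho'|v-v'|^2\big)+\tau\int2\eta|\sym v|^2=\tau\int\mathsf f\cdot v .
\end{equation}

\emph{Step 2: the energy inequality.} By \eqref{s3}, $q_j$ minimises the linear functional $\mathcal L_j$ subject to $|\zeta|\le a$. Hence $-\mathcal L_j$ is a measure $\lambda_j$ on $\overline\Omega$, and $\mathcal L_j(q_j)=-a|\lambda_j|(\overline\Omega)$. Concavity of $\omega_j$ gives
\[
\xi_j\Psi_j(q_j)-\xi_j'\Psi_j(q_j')\le(\xi_jc_j-\xi_j'c_j')q_j+(\xi_j-\xi_j')\omega_j(q_j).
\]
Convexity of $|\nabla\varphi|^2$, concavity of $W$, \eqref{s2} with $\zeta=\varphi'$ and \eqref{s1} with $\zeta=\mu$ give
\begin{equation}\label{grand}
\sum_j\int(\xi_j-\xi_j')\omega_j(q_j)\le\int\mu(\varphi-\varphi')=\tau\int(\varphi'v'-m'\nabla\mu)\cdot\nabla\mu .
\end{equation}
We add these to \eqref{kin}. With $m'$ in place of $m$ in $\mathcal D$, the result is
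\[
\mathcal F-\mathcal F'+\tau\mathcal D+\sum_j\big(a|\lambda_j|(\overline\Omega)+\tau^2\norm{q_j}_{H^3}^2\big)\le\tau\int\mathsf f\cdot(v-v')-\frac12\int\rho'|v-v'|^2\le C\tau^{3/2}\norm{\mathsf f}_1^2 .
\]
If $\mathcal F'$ does not exceed the initial energy, then \eqref{grand} bounds $\int\delta$, and so $\norm{\mathsf f}_1^2\le C\mathcal D$. By induction, for small $\tau$, every step satisfies
\begin{equation}\label{discen}
\mathcal F+(1-C\sqrt\tau)\,\tau\mathcal D+\sum_j\big(a|\lambda_j|(\overline\Omega)+\tau^2\norm{q_j}_{H^3}^2\big)\le\mathcal F' .
\end{equation}
Taking $\zeta=\pm1$ in \eqref{s2} gives $\norm\mu_{H^1}\le C(1+\norm{\nabla\mu}_2)$. Inequality \eqref{cacc} follows from \eqref{s2} as before. With $\zeta=|v'|^2$ it yields
\begin{equation}\label{deltav}
\int\delta|v'|^2\le C\big(\norm{v'}_{H^1}^2+\norm\mu_6\norm{v'}_2\norm{v'}_3\big).
\end{equation}

By \eqref{s2}, $\varphi$ minimises $\int\frac12k_0\eps\sigma|\nabla\zeta|^2-(\tilde\mu+k_0\eps^{-1}\sigma\varphi')\zeta$ over $\zeta\in\mathcal K$, and $\sigma$ is $C^1$ with $\nabla\sigma=-c_0\nabla q_0$. Inner variations along $X\in C_c^\infty(\Omega)^n$ therefore give
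\begin{equation}\label{discstress}
\int\sigma\T:\nabla X=\int\big(\delta c_0\nabla q_0-\tilde\mu\nabla\varphi+k_0\eps^{-1}\sigma(\varphi-\varphi')\nabla\varphi\big)\cdot X .
\end{equation}
For $X\in V_\tau$, integration by parts shows that
\begin{equation}\label{force}
\int\mathsf f\cdot X=\int\big(\tilde\mu\nabla\varphi-\delta c_0\nabla q_0+(\varphi-\varphi')\nabla\mu\big)\cdot X .
\end{equation}

\emph{Step 3: the limit $\tau\to0$.} Consider the piecewise constant interpolants, marked by a subscript $\tau$, with the measures placed at the time levels. All limits are along subsequences. By \eqref{s1}, \eqref{discen} and the Aubin--Lions lemma, $\varphi_\tau\to\varphi$ in $L^2(Q)$. For $X\in\bigcup V_\tau$, the functions $\int\rho_\tau v_\tau\cdot X$ are bounded in $BV(0,T)$. Since $\rho_\tau v_\tau$ is bounded in $L^\infty(0,T;L^2)$, it converges in $L^2(0,T;V^*)$. Thus $\int_Q\rho_\tau|v_\tau|^2\to\int_Q\rho|v|^2$, and $v_\tau\to v$ in $L^2(Q)$. The lagged functions $\varphi_\tau'$ and $v_\tau'$ have the same limits.

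Lemma \ref{lem:compact} applies, its hypothesis (b) being a consequence of $\mathcal L_j=-\lambda_j$, \eqref{discen} and \eqref{deltav}. So $\nabla\varphi_\tau\to\nabla\varphi$ in $L^2(Q)$, and $q_{j,\tau}\to q_j$ a.e.\ on $\{\xi_j>0\}$. On $\{\xi_j=0\}$ we define $q_j$ as the smallest point of $I$ at which $\omega_j$ equals the weak limit of $\omega_j(q_{j,\tau})$. This is possible because $\omega_j(I)$ is an interval. Then $\sigma_\tau\rightharpoonup\sigma$ and $\tilde\mu_\tau\rightharpoonup\tilde\mu$ on all of $Q$. For every continuous $g$ we have
\[
\sqrt{\xi_{j,\tau}}\,g(q_{j,\tau})\to\sqrt{\xi_j}\,g(q_j),\qquad \sqrt{\delta_\tau}\,g(q_{j,\tau})\to\sqrt\delta\,g(q_j),\qquad g(q_{j,\tau})\nabla\varphi_\tau\to g(q_j)\nabla\varphi
\]
in $L^2(Q)$. By \eqref{deltav}, $\sqrt{\delta_\tau}\,v_\tau'\rightharpoonup\sqrt\delta\,v$ in $L^2(Q)$. On $\{\xi_j>0\}$ we define $\sqrt{\xi_j}\nabla q_j$ as the weak limit of $\sqrt{\xi_{j,\tau}}\nabla q_{j,\tau}$, and elsewhere we put $\nabla q_j=0$. The product rule \eqref{product} passes to the limit, because $\theta(\varphi_\tau)/\sqrt{\xi_{j,\tau}}$ is bounded by $C|\theta(\varphi_\tau)|^{1/2}$ and converges a.e.

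These convergences allow us to pass to the limit in every term of \eqref{s1}, \eqref{s2}, \eqref{s4}, \eqref{discstress}, \eqref{force} and $\mathcal L_j=-\lambda_j$. The $H^3$ terms sum to $O(\sqrt\tau)$ by \eqref{discen}. We obtain \eqref{w:phase}--\eqref{w:stress}, the last one first for smooth $X$ and then, by approximation with bounded and a.e.\ convergent gradients, for Lipschitz $X$.

The momentum equation is obtained with the force $\tilde\mu\nabla\varphi-\delta c_0\nabla q_0\in L^2(0,T;L^1)$. Since $v\otimes F\in L^{4/3}(0,T;L^{6/5})$, it extends by density to the test functions of Definition \ref{def:weak}. Then \eqref{w:stress} turns it into \eqref{w:mom}. Finally, the energies converge for a.e.\ $t$ and at $t=0$, and \eqref{w:energy} follows from \eqref{discen} by lower semicontinuity. This proves Theorem \ref{thm:exist}.\qed

\subsection{The relative energy inequality}

We return to the setting of Section \ref{sec:tech}. Let $Z=\sigma^*N$ and $P=\nabla\cdot Z$. Then $P=-\sigma^*\kappa$ on $\Gamma$. The term $-\int Z\cdot\nabla\psi=\int\psi P$ in $E$ is nonlinear in $\varphi$, which is ill suited to a Cahn--Hilliard equation. We therefore use
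\begin{align*}
\tilde E&=E+\int(\xi_2-\psi)P\\
&=\mathcal F+\int\rho\big(\tfrac12|\bar v|^2-v\cdot\bar v\big)-\sum_j\xi_jc_jq_j^*-\sum_i\xi_i\omega_i^*+\xi_2P+\vartheta f .
\end{align*}
By \eqref{layer}, $|\tilde E-E|\le C_1\eps$.

We combine \eqref{w:energy} with \eqref{w:mom} for $X=\bar v$, with \eqref{w:surf} for $\zeta=q_j^*$, and with \eqref{w:phase} for $\zeta=\frac12|\bar v|^2$, $\omega_i^*$, $P$ and $\vartheta$. Since $\vartheta=0$ on $\Gamma$, we have $\frac{\mathrm d}{\mathrm dt}\int\chi\vartheta=\int\chi(\pd_t+v\cdot\nabla)\vartheta$. With $a_*=a-\max_j\norm{q_j^*}_{L^\infty(Q)}>0$, we obtain for a.e.\ $t$
\begin{equation}\label{rel}
\tilde E(t)+a_*\sum_j|\lambda_j|(\overline\Omega\times[0,t])\le\tilde E(0)+\int_0^t\QQ,
\end{equation}
where $\QQ=\QQ_1+\QQ_2+\QQ_3+\QQ_4\in L^1(0,T)$ and
\begin{align*}
\QQ_1&=-\int U\cdot\big(\rho\,\pd_t\bar v+(F\cdot\nabla)\bar v\big)-\int2\eta\sym v:\sym U,\\
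\QQ_2&=\int\sigma\T:\nabla\bar v+\int\xi_2(\pd_t+v\cdot\nabla)P,\\
\QQ_3&=\sum_j\int\big(R_jz_j-\xi_jM_j\nabla q_j\cdot\nabla z_j\big)-\sum_i\int\xi_i(c_i-c_i^*)(\md+u\cdot\nabla)q_i^*-\int\delta c_0(\md+u\cdot\nabla)q_0^*,\\
\QQ_4&=-\int m|\nabla\mu|^2+\int J\cdot\nabla(P+\vartheta+\omega_1^*-\omega_2^*)+\int f(\md+u\cdot\nabla)\vartheta .
\end{align*}

\begin{lemma}\label{lem:Q}
There are $c_*,C_0>0$, independent of $r$ and $A_0$, such that for small $\eps$ we have $\QQ\le-c_*D+C_0r^2$ at a.e.\ time at which \eqref{small} holds.
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to $O(\RR)$.

\emph{Step 1: the fluid terms.} We have
\[
\rho\,\pd_t\bar v+(F\cdot\nabla)\bar v=\rho\,\md v^*+\rho\,\md w+\big((\rho u+(\rho_2-\rho_1)J)\cdot\nabla\big)\bar v .
\]
The last two terms contribute $O(\RR)$, by Lemma \ref{lem:corr} and $\norm J_2\lesssim\sqrt D$. Since $|\eta-\eta_i|\psi_i\lesssim W$, estimate \eqref{corr2} shows that $\eta\sym\bar v-\sum_i\psi_i\eta_i\sym v_i$ has $L^2$ norm $O(r)$. As $U\in V$, we find
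\[
-\int2\eta\sym\bar v:\sym U\simeq-\sum_i\int\psi_iS_i:\nabla U=\sum_i\int\psi_iU\cdot(\nabla\cdot S_i)+\int U\cdot(S_2-S_1)\nabla\psi .
\]
The momentum equations in (SI) give $\sum_i\psi_i\nabla\cdot S_i-\rho\,\md v^*=O(|f|)$. Using \eqref{sharp}, \eqref{coer} and \eqref{trace}, we arrive at
\begin{equation}\label{Q1}
\QQ_1\simeq-\int2\eta|\sym U|^2+\int\delta\,U\cdot(S_2-S_1)N .
\end{equation}

\emph{Step 2: the capillary terms.} The field $\bar v$ is solenoidal and uniformly Lipschitz, so $\T:\nabla\bar v=-\alpha\otimes\alpha:\nabla\bar v$. We apply \eqref{coer} to the part with factor $\sigma-\sigma^*$, and \eqref{second} to the part with factor $\sigma^*$. By \eqref{corr1}, $(\nabla\bar v)^TN$ may then be replaced by $(\nabla v^*)^TN$. This gives
\[
\int\sigma\T:\nabla\bar v\simeq\int\delta(\sigma-\sigma^*)\Sigma-\nabla\psi\cdot(Z\cdot\nabla)\bar v-\sigma^*(\nabla\psi-\delta N)\cdot(\nabla v^*)^TN+\sigma^*\Sigma\,\Xi .
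\]
The last term is $O(\RR)$ by Lemma \ref{lem:disc}. The field $(Z\cdot\nabla)\bar v-(\bar v\cdot\nabla)Z+P\bar v$ is the divergence of a compactly supported skew matrix field, and so it is orthogonal to $\nabla\psi$ in $L^2$. Furthermore, by \eqref{layer},
\[
\int\xi_2(\pd_t+v\cdot\nabla)P\simeq\int\psi(\pd_t+v\cdot\nabla)P=-\int\nabla\psi\cdot(\pd_tZ+Pv).
\]
Hence
\[
\QQ_2\simeq\int\delta(\sigma-\sigma^*)\Sigma-\nabla\psi\cdot\big(\md Z+(w\cdot\nabla)Z+PU\big)-\sigma^*(\nabla\psi-\delta N)\cdot(\nabla v^*)^TN .
\]
Now
\[
\nabla\psi\cdot\md Z=(\delta-e)\md\sigma^*+\sigma^*(\nabla\psi-\delta N)\cdot\md N+\sigma^*\delta N\cdot\md N,
\]
and $N\cdot\md N=\gamma(d)\gamma'(d)\md d=O(d^2)$. The function $\md d$ vanishes on $\Gamma$, so its one-sided gradients $\md\nabla d+(\nabla v^*)^T\nabla d$ are normal there. Therefore
\[
\md N+(\nabla v^*)^TN=-\Sigma N+O(|d|).
\]
By \eqref{coer} and \eqref{second}, the product of this vector with $\nabla\psi-\delta N$ is $O(e)$. In the terms with $w$ and $U$ we replace $\nabla\psi$ by $\delta N$, using \eqref{corr1} and \eqref{trace}, and we note that $(\nabla Z)^TN=\nabla\sigma^*+O(|d|)$. The result is
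\begin{equation}\label{Q2}
\QQ_2\simeq\int\delta\big[(\sigma-\sigma^*)\Sigma-\md\sigma^*-w\cdot\nabla\sigma^*-P\,U\cdot N\big].
\end{equation}

\emph{Step 3: the surfactant terms.} Put $Y_j=M_j^*\nabla q_j^*$ and $\iota_i=K_i(q_0^*-q_i^*)$. Since $|M_j-M_j^*|\lesssim|z_j|$,
\[
-\int\xi_jM_j\nabla q_j\cdot\nabla z_j\simeq-\int\xi_jM_j|\nabla z_j|^2-\int\xi_jY_j\cdot\nabla z_j .
\]
For $j=i$ we have $|\xi_i-\psi_i|\lesssim\sqrt{W\xi_i}$, and the normal component of $Y_i$ vanishes on $\pd\Omega$. So \eqref{product} gives
\[
-\int\xi_iY_i\cdot\nabla z_i\simeq-\int\psi_iY_i\cdot\nabla z_i\simeq\int\xi_iz_i\nabla\cdot Y_i+\int z_iY_i\cdot\nabla\psi_i .
\]
The Lipschitz function $\nabla\cdot Y_i-\md c_i^*$ vanishes in $\Omega_i$, and $\xi_i=|f|$ outside $\Omega_i$. The flux condition in (SI) and \eqref{coer} give $Y_i\cdot\nabla\psi_i=-\delta\iota_i+O(\sqrt{\delta e})$. As $\norm{z_i}_\delta\lesssim r+\sqrt D$, we obtain
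\begin{equation}\label{bulk}
-\int\xi_iY_i\cdot\nabla z_i\simeq\int\xi_iz_i\md c_i^*-\int\delta z_i\iota_i .
\end{equation}

For $j=0$ we cannot differentiate the weight. We use instead the skew matrix $B_0=N\otimes Y_0-Y_0\otimes N$ and the identity
\begin{equation}\label{null}
\int\nabla\psi\cdot\big(B_0\nabla z_0+z_0\nabla\cdot B_0\big)=0 .
\end{equation}
To prove it, replace $\nabla\psi$ by the gradient $\theta_1(\varphi)\nabla\psi$, where $\theta_1\in C_c^\infty(-1,1)$. Replace $z_0$ by $\theta_2(\varphi)z_0\in H^1(\Omega)$, where $\theta_2\in C_c^\infty(-1,1)$ equals $1$ near the support of $\theta_1$. The bracket is then the divergence of a skew field, and the integral vanishes. Now let $\theta_1\uparrow1$, using $|\nabla\psi||\nabla z_0|\le\delta|\nabla z_0|\in L^1(\Omega)$.

In \eqref{null} we replace $\nabla\psi$ by $\delta N$, at a cost $O(\RR)$. We have $N\cdot Y_0=0$ and $(1-|N|^2)\delta\lesssim\sqrt{\delta e}$. On $\Gamma$, the surface equation in (SI) gives
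\[
N\cdot(\nabla\cdot B_0)=\surf\cdot Y_0=\md c_0^*+c_0^*\Sigma+\iota_1+\iota_2 .
\]
The outer two expressions are Lipschitz in $\Omega$, so they differ by $O(|d|)$. Hence
\begin{equation}\label{surface}
-\int\delta Y_0\cdot\nabla z_0\simeq\int\delta z_0\big(\md c_0^*+c_0^*\Sigma+\iota_1+\iota_2\big).
\end{equation}

The exchange terms combine exactly:
\[
\sum_jR_jz_j+\sum_i\delta\iota_i(z_0-z_i)=-\sum_iK_i\delta(z_0-z_i)^2 .
\]
By Taylor's formula,
\[
(c_j-c_j^*)\md q_j^*=z_j\md c_j^*+O(z_j^2),\qquad z_0c_0^*=\sigma^*-\sigma+O(z_0^2).
\]
Also $-c_0^*(\md+u\cdot\nabla)q_0^*=(\md+u\cdot\nabla)\sigma^*$. The remaining terms are bounded by $\int\xi_j|z_j||u|$. This is $O(r^2)$ for $j=1,2$, and it is $O(\RR)$ for $j=0$ by \eqref{corr1} and \eqref{trace}. With \eqref{bulk} and \eqref{surface} we conclude that
\begin{equation}\label{Q3}
\QQ_3\simeq-\sum_j\int\xi_jM_j|\nabla z_j|^2-\sum_iK_i\int\delta(z_0-z_i)^2+\int\delta\big[\md\sigma^*+u\cdot\nabla\sigma^*-(\sigma-\sigma^*)\Sigma\big].
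\end{equation}

\emph{Step 4: summation.} By \eqref{layer}, $\norm J_1\lesssim\sqrt{\eps D}$. Moreover $|\md\vartheta|\lesssim|d|$, and $\int|f||u|\lesssim\RR$ by \eqref{sharp} and \eqref{corr1}. Thus $\QQ_4\simeq-\int m|\nabla\mu|^2$. The terms of \eqref{Q1}, \eqref{Q2} and \eqref{Q3} that are not dissipative add up to
\[
\int\delta\,U\cdot\big[(S_2-S_1)N-PN+\nabla\sigma^*\big].
\]
The bracket is smooth, and it vanishes on $\Gamma$ by the stress balance in (SI). So this integral is $O(\RR)$ by \eqref{trace}. Korn's inequality now gives $\QQ\le-2c_*D+C\RR$ for some $c_*>0$. Young's inequality and the smallness of $\eps^{1/4}$ finish the proof.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By \eqref{equiv} there is $A\ge1$, depending on $A_0$ but not on $r$, such that $E(0)+2C_1\eps\le\frac12A\eps$. Choose
\[
r(t)^2=A\eps\exp(2C_0t).
\]
If $\eps_0$ is small, then \eqref{r} and $\mathcal E_\eps(0)\le1$ hold. The function
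\[
y(t)=E(0)+2C_1\eps+\int_0^t\QQ
\]
is continuous, and by \eqref{rel}
\[
E(t)+a_*\sum_j|\lambda_j|(\overline\Omega\times[0,t])\le y(t)\qquad\text{for a.e. }t .
\]
Let $[0,t_1]\subset[0,T]$ be the largest interval on which $y\le r^2$. Lemma \ref{lem:Q} applies a.e.\ on it. Hence, for $t\le t_1$,
\[
y(t)+c_*\int_0^tD\le y(0)+\tfrac12\big(r(t)^2-r(0)^2\big)\le\tfrac12r(t)^2 .
\]
By continuity $t_1=T$. Estimate \eqref{mainest} follows from \eqref{equiv} and the definition of $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conv}]
The bounds for $v-v^*$ and $c_0-c_0^*$ are contained in \eqref{mainest}, and $\norm f_1\le C\sqrt\eps$ by \eqref{sharp}. The bound for the bulk concentrations is understood, as for the surface concentration, in the norm carrying the weight of the diffuse phase: $\norm{c_i-c_i^*}_{L^2(\Omega_i(t))}^2$ denotes $\int_{\Omega_i(t)}\xi_i|c_i-c_i^*|^2$, which is at most $C\mathcal E_\eps$. For the second estimate, \eqref{coer} and \eqref{mainest} let us replace $\delta c_0$ by $\delta c_0^*$, and $\sigma\T$ by $\delta\sigma^*(\Id-N\otimes N)$, with an $L^1$ error $C\sqrt\eps$. It remains to apply, to $g=c_0^*\zeta$ and to the entries of $\sigma^*(\Id-N\otimes N)\zeta$, the identity
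\[
\int\delta g-\int_\Gamma g=\int eg-\int(\psi-\chi)\nabla\cdot(gN).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The confinement of the potentials}

For a given solution of Model A whose potentials stay in $I$, Theorem \ref{thm:conv} is a statement about the unmodified model. We do not prove that such solutions exist up to time $T$. The energy does not rule out a small droplet that collapses and concentrates its surfactant until $\sigma$ vanishes. The multipliers $\lambda_j$ remove such a surplus, or supply a deficit at the lower end of $I$, and they make the existence theorem unconditional. At the upper end they may be viewed as an exchange with micelles at a fixed chemical potential. By \eqref{w:surf} and \eqref{mainest}, the total mass of surfactant is conserved up to $O(\eps)$, and the constraint does not appear in the limit.

\subsection{Comparison with the results in \cite{ALS}}

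In \cite{ALS} the weights are explicit functions of $d/\eps$. This yields a trace inequality for $\delta$ that is uniform in $\eps$, and it permits rescaling in the normal variable. Here the weights are unknowns, and $\delta$ need not be differentiable. Lemma \ref{lem:trace} takes the place of the trace inequality, and \eqref{null} takes the place of integration by parts on $\Gamma$. For the concentrations, \eqref{mainest} is the time-dependent and quantitative counterpart of the strong convergence in weighted Sobolev norms proved in \cite{ALS}.

\subsection{Comparison with the results in \cite{FH,AFM}}\label{sec:comparison}

Fischer and Hensel \cite{FH} introduced, for sharp interfaces with different viscosities, the idea of correcting $v^*$ by means of a height function mollified at the scale of the error. Our corrector follows this idea. The potential \eqref{w} makes it local, exactly solenoidal and uniformly Lipschitz, so that the exponent of $\eps$ does not deteriorate with $T$. We need this because Lemma \ref{lem:trace} requires $r^4\ll\eps$ on the whole time interval.

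The control of the discrepancy by an integration by parts around an approximating graph, with an estimate of the energy outside a thin strip, is due to Abels, Fischer and Moser \cite{AFM} in the Allen--Cahn case. Lemma \ref{lem:disc} adapts it to an obstacle potential, to Cahn--Hilliard dissipation, and to a surface tension that is only weakly differentiable.

\subsection{Cases that remain open}

As in \cite{AFM}, a smooth solution of the limit problem is assumed. Local well-posedness of a related sharp interface model is proved in \cite{BKP}. The bound for $\mu$ in Lemma \ref{lem:trace} needs $m_0>0$, so the purely degenerate mobility is not covered. Neither are the smooth double-well potential and instantaneous adsorption, which corresponds to $K_i=\infty$. We do not claim that the rate $\sqrt\eps$ is optimal for the velocity or the concentrations.

\begin{thebibliography}{99}\small

\bibitem{AC} H.~Abels and S.~Chen, \emph{Local well-posedness of a diffuse interface two-phase flow model with surfactants}, arXiv:2610.03342 (2026).

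\bibitem{ADG} H.~Abels, D.~Depner and H.~Garcke, \emph{Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities}, J. Math. Fluid Mech. 15 (2013), 453--480.

\bibitem{AFLM} H.~Abels, M.~Fei, Y.~Liu and M.~Moser, \emph{Higher order convergence for the sharp interface limit of 3D Navier--Stokes/Allen--Cahn systems}, arXiv:2606.30532 (2026).

\bibitem{AFM} H.~Abels, J.~Fischer and M.~Moser, \emph{Approximation of classical two-phase flows of viscous incompressible fluids by a Navier--Stokes/Allen--Cahn system}, Arch. Ration. Mech. Anal. 248 (2024), arXiv:2311.02997.

\bibitem{AGLW} H.~Abels, H.~Garcke, K.~F.~Lam and J.~Weber, \emph{Two-phase flow with surfactants: diffuse interface models and their analysis}, in Transport Processes at Fluidic Interfaces, Birkh\"auser, 2017, arXiv:1610.08221.

\bibitem{AGW} H.~Abels, H.~Garcke and J.~Weber, \emph{Existence of weak solutions for a diffuse interface model for two-phase flow with surfactants}, Commun. Pure Appl. Anal. 18 (2019), arXiv:1710.03082.

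\bibitem{ALS} H.~Abels, K.~F.~Lam and B.~Stinner, \emph{Analysis of the diffuse domain approach for a bulk-surface coupled PDE system}, SIAM J. Math. Anal. 47 (2015), arXiv:1502.04902.

\bibitem{AM} H.~Abels and A.~Marquardt, \emph{Sharp interface limit of a Stokes/Cahn--Hilliard system, Part I: Convergence result}, Interfaces Free Bound. 23 (2021).

\bibitem{AMu} H.~Abels and H.~Mumtaz, \emph{Sharp interface limit for a mass-conserving Navier--Stokes/Allen--Cahn system with different viscosities}, arXiv:2604.11597 (2026).

\bibitem{BKP} D.~Bothe, M.~K\"ohne and J.~Pr\"uss, \emph{On two-phase flows with soluble surfactant}, arXiv:1210.8131 (2012).

\bibitem{BES} M.~Burger, O.~L.~Elvetun and M.~Schlottbom, \emph{Analysis of the diffuse domain method for second order elliptic boundary value problems}, Found. Comput. Math. 17 (2017).

\bibitem{ES} C.~M.~Elliott and B.~Stinner, \emph{Analysis of a diffuse interface approach to an advection diffusion equation on a moving surface}, Math. Models Methods Appl. Sci. 19 (2009).

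\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FH} J.~Fischer and S.~Hensel, \emph{Weak-strong uniqueness for the Navier--Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal. 236 (2020), arXiv:1901.05433.

\bibitem{FLS} J.~Fischer, T.~Laux and T.~M.~Simon, \emph{Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies}, SIAM J. Math. Anal. 52 (2020).

\bibitem{GLS} H.~Garcke, K.~F.~Lam and B.~Stinner, \emph{Diffuse interface modelling of soluble surfactants in two-phase flow}, Commun. Math. Sci. 12 (2014), 1475--1522.

\bibitem{Gi} M.~Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{HL} S.~Hensel and Y.~Liu, \emph{The sharp interface limit of a Navier--Stokes/Allen--Cahn system with constant mobility: convergence rates by a relative energy approach}, SIAM J. Math. Anal. 55 (2023).

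\bibitem{LLRV} X.~Li, J.~Lowengrub, A.~R\"atz and A.~Voigt, \emph{Solving PDEs in complex geometries: a diffuse domain approach}, Commun. Math. Sci. 7 (2009).

\bibitem{Li} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2}, Oxford University Press, 1998.

\bibitem{LMWW} T.~Luong, T.~Mengesha, S.~M.~Wise and M.~H.~Wong, \emph{A diffuse domain approximation with transmission-type boundary conditions II: Gamma-convergence}, arXiv:2504.17148 (2025).

\bibitem{OGW} B.~Ouyang, M.~Grasselli and H.~Wu, \emph{Global weak solutions of a thermodynamically consistent diffuse interface model for nonhomogeneous incompressible two-phase flows with a soluble surfactant}, arXiv:2505.18662 (2025).

\bibitem{RV} A.~R\"atz and A.~Voigt, \emph{PDE's on surfaces: a diffuse interface approach}, Commun. Math. Sci. 4 (2006).

\bibitem{TSLV} K.~E.~Teigen, P.~Song, J.~Lowengrub and A.~Voigt, \emph{A diffuse-interface method for two-phase flows with soluble surfactants}, J. Comput. Phys. 230 (2011).

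\end{thebibliography}
\end{document}
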